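# A genus-zero proof of the Ebert–Giansiracusa theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebert and Giansiracusa showed that the Pontrjagin–Thom maps of the boundary divisors of $\overline{\mathcal M}_{g,n}$ are surjective on homology in a range of degrees. We give a short proof, with a larger range, that uses no homological stability theorem and no group completion. Generators come from $\overline{\mathcal M}_{0,k}$, and products and homology operations come from attaching curves to $\mathbb P^1$. We also show that one case of the original statement, the non-separating divisor in characteristic 2, is false, and we find the first degree in which it fails.

## 1. Results

The homology of the stack $\overline{\mathcal M}_{g,n}$ means that of its homotopy type, with coefficients in a field $\mathbb F$. Write $QX=\Omega^\infty\Sigma^\infty X$.

A node has *type* $\mathrm{irr}$ if it is non-separating. It has *type* $h\ge1$ if it cuts off a subcurve of genus $h$ with no marked points. Curves with a chosen node of a given type form the stacks
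$$Z_{\rm irr}=[\overline{\mathcal M}_{g-1,n+2}/(\mathbb Z/2)],\qquad Z_h=\overline{\mathcal M}_{h,1}\times\overline{\mathcal M}_{g-h,n+1}.$$
The gluing maps $\xi_\alpha:Z_\alpha\to\overline{\mathcal M}_{g,n}$ are proper immersions. Their normal bundle is $L_1\otimes L_2$, where $L_1,L_2$ are the tangent lines to the two branches at the node.

Let $T=U(1)^2$ and $N=T\rtimes\mathbb Z/2$. Choose groups $G_{\rm irr}\in\{N,U(1)\}$ and $G_h\in\{T,U(1)\}$. Let $\lambda:Z_\alpha\to BG_\alpha$ classify the unordered pair of tangent lines (for $N$), the ordered pair (for $T$), or their tensor product (for $U(1)$). The normal bundle is then $\lambda^*V$, where the line bundle $V\to BG_\alpha$ comes from multiplying the circle coordinates. Let $X_\alpha$ be the Thom space of $V$.

Fix a finite nonempty set $A$ of types and put $X=\bigvee_{\alpha\in A}X_\alpha$. The Pontrjagin–Thom construction, recalled in §2, gives
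$$\Phi=(\Phi_\alpha)_{\alpha\in A}:\overline{\mathcal M}_{g,n}\longrightarrow QX\simeq\prod_{\alpha\in A}QX_\alpha .$$
Set $g_{\rm irr}=1$, $g_h=h$ and $m=\max_{\alpha\in A}g_\alpha$.

### Previous work

Ebert and Giansiracusa [EG, Theorem 5.1] take $G_{\rm irr}=N$. They assert that $\Phi$ is surjective on $H_i$, over every field, when
$$i\le\frac{g-2}{2+2\sum_{\alpha\in A}g_\alpha},\qquad\text{and } i\le \frac h2-1\text{ for each }h\in A\text{ with }G_h=T.\tag{EG}$$
This is their condition $i\le c(A,\ell)$ written out. Their Theorem 1.2 is the case where $A$ has one element.

Their proof uses:

- Harer–Ivanov stability for mapping class groups, in the form due to Bödigheimer and Tillmann [BT];
- the Barratt–Priddy–Quillen–Segal and group completion theorems;
- homological stability for symmetric groups with twisted coefficients;
- a comparison of $\Phi$ with a transfer, and an Euler class computation;
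- the classical description of $H_*(QX)$.

I know of no other proof. Galatius and Eliashberg [GE] announced a stable calculation for irreducible curves that overlaps with the case $A=\{\mathrm{irr}\}$.

### What is new

Call the situation *exceptional* if $\mathrm{irr}\in A$, $G_{\rm irr}=N$ and $\operatorname{char}\mathbb F=2$.

**Theorem A.** *Outside the exceptional case, $\Phi$ is surjective on $H_i(-;\mathbb F)$ when*
$$i\le\frac{2g}{m+2}-2,\qquad\text{and } i\le 2h+1\text{ for each }h\in A\text{ with }G_h=T.\tag{1}$$

Surjectivity for $i\le1$ is automatic, because $QX$ is simply connected. For $i\ge2$, (EG) implies (1), since it gives $g\ge 2i(m+1)\ge(m+2)(i/2+1)$. For example, the range for $\Phi_{\rm irr}$ grows from $(g-2)/4$ to $2g/3-2$.

The exceptional case has to be excluded.

**Theorem B.** *In the exceptional case, put $i_0=6$ if $n=0$ and $g$ is even, and $i_0=4$ otherwise. Then $\Phi$ is not surjective on $H_{i_0}$. It is surjective on $H_i$ for every $i<i_0$ satisfying (1).*

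In particular, [EG, Theorem 1.2(1)] is false for $\mathbb F=\mathbb F_2$, $g=19$, $i=4$. Together, Theorems A and B prove the assertion of [EG] for every choice of $g,n,A,G_\alpha,\mathbb F$ for which it is true. References to [EG] are to the December 2007 arXiv version. I have not compared the journal text, and claim no priority for noticing a problem in characteristic 2.

The proof of Theorem A consists of two lemmas and an induction (§§3–5). Of the ingredients listed above it keeps only the last. Its one additional fact is the genus-zero identity
$$\int_{\overline{\mathcal M}_{0,a+3}}\psi_1^{\,a}=1,\tag{2}$$
where $\psi_1$ is the first Chern class of the cotangent line at a marked point. This holds because that line bundle defines a birational morphism to $\mathbb P^a$ [Ka]. Section 6 proves Theorem B and is not needed for Theorem A.

Some of the ideas have precedents. Using gluing to reduce to generators follows Miller's strategy for smooth curves [Mi]. The line with $p$ cyclically permuted points also underlies quantum Steenrod operations [Se, §5c]. The one-dimensional families in §4 are among Faber's test curves, the F-curves of [GKM].

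## 2. Standard preliminaries

By extension of scalars, we may assume that $\mathbb F$ is $\mathbb Q$ or $\mathbb F_p$. An *$A$-node* is a node whose type lies in $A$. Put $\xi=\coprod_{\alpha\in A}\xi_\alpha$.

### The map $\Phi$

A *family* is a smooth map $f:B\to\overline{\mathcal M}_{g,n}$ from a closed manifold. Let $Z_B$ be its fibre product with $\xi$, that is, the space of $A$-nodes in its fibres. Near a node the family has an equation $xy=t$, where $t$ is a local complex function on $B$, the *smoothing parameter*. The family is *transverse* if $t$ is a submersion at every $A$-node.

For a transverse family, $Z_B\to B$ is an immersion with normal bundle $\lambda^*V$. Lift it to an embedding $Z_B\subset B\times(-1,1)^\ell$. Collapsing the complement of a tubular neighbourhood and applying $\lambda$ gives the *collapse map*
$$\phi_B:B\to\Omega^\ell\Sigma^\ell X\subset QX.$$
The defining property of $\Phi$ [EG, Definition 3.1] is that $\Phi\circ f\simeq\phi_B$ for transverse families.

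Every homology class comes from a transverse family. To see this, put a Hermitian metric on the vector bundle with fibres $H^0(C,\omega_C(\sum x_j)^{\otimes3})$. Automorphisms of a pointed curve act faithfully on this fibre, because the line bundle is very ample [Kn]. So the isometric embeddings of the fibres into $\mathbb C^q$ form a closed manifold $M_q$. The map $M_q\to\overline{\mathcal M}_{g,n}$ is a fibre bundle, hence transverse. Its fibres are Stiefel manifolds, whose connectivity tends to infinity with $q$.

This also constructs $\Phi$. The union of the $M_q$ is the homotopy type of the stack, and their collapse maps are compatible up to homotopy. Every family lifts to some $M_q$, so the defining property is the usual naturality of collapse maps.

### The homology of $QX$

Given $k$ disjoint little cubes in $(-1,1)^\ell$ and $k$ elements of $\Omega^\ell\Sigma^\ell X$, one forms a new element by rescaling the $j$th element into the $j$th cube. For $k=2$ this defines the product on $H_*(QX)$. For $k=p$, letting the cubes vary and $\ell\to\infty$, it defines
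$$\theta:E(\mathbb Z/p)\times_{\mathbb Z/p}(QX)^p\to QX.$$
Over $\mathbb F_p$, a class $y$ of degree $j$ then gives classes
$$Q_ry=\theta_*(e_r\otimes y^{\otimes p})\in H_{pj+r}(QX),\qquad r\ge0,$$
where $e_r$ is the standard $r$-cell of $E(\mathbb Z/p)$. Each Dyer–Lashof operation $\beta^\varepsilon Q^s$ sends $y$ to a scalar multiple of some $Q_ry$.

The algebra $H_*(QX)$ is generated by $\widetilde H_*(X)$ and, in characteristic $p$, its images under iterated Dyer–Lashof operations. See [MM, Appendix] for $\mathbb Q$ and [Ma, Theorem 4.2] for $\mathbb F_p$.

Let $\sigma:\widetilde H_*(QX)\to\widetilde H_*(X)$ be the infinitely iterated homology suspension, induced by the evaluations $\Sigma^\ell\Omega^\ell\Sigma^\ell X\to\Sigma^\ell X$. It is the identity on $\widetilde H_*(X)$, and it kills products of classes of positive degree. It also kills the values of each Dyer–Lashof operation, since the operation commutes with suspension up to sign and vanishes on classes of large degree [Ma, Theorem 1.1]. Therefore:

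**(K)** *Every element of $\ker\sigma$ is a linear combination of products $yy'$ and, in characteristic $p$, classes $Q_ry$, with $y,y'$ of positive degree.*

### Computing $\sigma\Phi_*$

Use the Thom isomorphism to identify
$$\widetilde H_i(X)=\bigoplus_{\alpha\in A}H_{i-2}(BG_\alpha).$$
For a family $f$ over an $\mathbb F$-oriented manifold $P$, write $\langle f\rangle=\sigma\Phi_*f_*[P]$. If $f$ is transverse, the definition of the collapse map gives $\langle f\rangle=\lambda_*[Z_P]$. Dually, $\Phi^*\sigma^*=\xi_!\lambda^*$.

More generally, suppose that each component $W$ of $Z_P$ is either cut out transversally or *persistent*, meaning that it maps isomorphically to $P$. Then
$$\langle f\rangle=\sum_{W\text{ transverse}}\lambda_*[W]\;+\sum_{W\text{ persistent}}\lambda_*\big(c_1(\lambda^*V)\cap[W]\big).\tag{3}$$
Indeed, lift $f$ to $M_q$ and perturb it slightly to be transverse. A transverse component moves by an isotopy. A persistent component is replaced by the zero set of a transverse section of $\lambda^*V$.

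## 3. Products and operations

Let $I_{g,n}\subset H_*(QX)$ be the image of $H_*(\overline{\mathcal M}_{g,n})$ under $\Phi_*$, and put $I_g=I_{g,1}$.

**Lemma 1.** *Let $g,g'>m$. Then:*

(a) *$I_g\subset I_{g+1}$, and $I_g\subset I_{g+g',n}$ for every $n\ge0$;*

(b) *$I_g\cdot I_{g'}\subset I_{g+g'}$;*

(c) *in characteristic $p$, $Q_ry\in I_{pg}$ for every homogeneous $y\in I_g$ and every $r\ge0$.*

*Proof.* Fix a smooth stable curve $D$ with $n$ marked points and $k$ further points. Assume that $n\ge1$ or that $D$ has genus greater than $m$. At the $k$ further points, attach one-pointed stable curves $C_1,\dots,C_k$, each of genus greater than $m$.

At a separating node of the result, the side containing $D$ is never an unmarked curve of genus at most $m$. At the $k$ new nodes, the other side is some $C_j$, whose genus exceeds $m$. So the $A$-nodes of the result are exactly the $A$-nodes of the $C_j$. They keep their types, tangent lines and smoothing parameters.

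Hence transverse families of curves $C_j$ over manifolds $B_j$ glue to a transverse family over $\prod B_j$, whose space of $A$-nodes is
$$\coprod_{j=1}^k B_1\times\dots\times Z_{B_j}\times\dots\times B_k .$$
Choose $k$ disjoint little cubes in $(-1,1)^\ell$. Embed the $j$th summand, with its tubular neighbourhood, by rescaling the embedding of $Z_{B_j}$ into the $j$th cube. The collapse map then sends $(b_1,\dots,b_k)$ to the loop that is $\phi_{B_j}(b_j)$ on the $j$th cube and constant elsewhere.

For (a), take $k=1$. Let $D$ have genus 1 and one marked point, or genus $g'$ and $n$ marked points.

For (b), take $k=2$ and $D=\mathbb P^1$ with one marked point.

For (c), let $\zeta$ be a primitive $p$th root of unity. Take $D=\mathbb P^1$ with marked point $\infty$ and attaching points $\zeta,\dots,\zeta^p$. Use the same family over $B$ at each point. Take $\ell$ even, and for $v\in S^{\ell-1}\subset\mathbb C^{\ell/2}$ use small equal cubes centred at the points $\zeta^jv/2$. The group $\mathbb Z/p$ acts freely on $S^{\ell-1}\times B^p$ by
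$$(v;b_1,\dots,b_p)\mapsto(\zeta v;b_2,\dots,b_p,b_1).$$
Rotation of $D$ lifts this action to the glued curves, and the embedding of the space of nodes is equivariant. We obtain a transverse family over $S^{\ell-1}\times_{\mathbb Z/p}B^p$ whose collapse map is $\theta\circ(1\times\phi_B^p)$. If $y=\phi_{B*}x$ and $\ell$ is large, this map sends $e_r\otimes x^{\otimes p}$ to $Q_ry$. ∎

## 4. Generators

**Lemma 2.** *Assume we are not in the exceptional case. Let $i\ge2$, with $i\le 2h+1$ for each $h\in A$ with $G_h=T$. If $g\ge m+1+\lfloor i/2\rfloor$, then $\sigma(I_g)\supset\widetilde H_i(X)$.*

*Proof.* The map $H_*(BT)\to H_*(BG_\alpha)$ is onto. For $U(1)$ this is because $T\to U(1)$ splits. For $N$ it is because $BT\to BN$ is a double cover and $2$ is invertible.

So we may assume $i=2d$. Then $\widetilde H_i(X_\alpha)$ is spanned by the images $[a,b]_\alpha$ of the classes $[\mathbb{CP}^a\times\mathbb{CP}^b]\in H_*(BT)$ with $a+b=d-1$. For $\alpha=h$ we need only $a<h$: this is automatic if $G_h=T$, and $a=0$ suffices if $G_h=U(1)$.

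Fix $a,b$ and let $P=\overline{\mathcal M}_{0,d+3}$, a closed manifold of real dimension $i$. Split the $d+3$ points into sets $S,S'$ of sizes $a+2,b+2$. Define families $P\to\overline{\mathcal M}_{g,1}$ by attaching fixed smooth connected curves, at distinct fixed points, to the varying rational curve:

- **$F$:** attach all $d+3$ points to one curve of genus $g-d-2$, which carries the marked point.
- **$F_k$, for $a+1\le k\le g-b-1$:** attach $S$ to a curve of genus $k-a-1$. Attach $S'$ to a second curve, of genus $g-k-b-1$, which carries the marked point.

For $k=1$ the first fixed curve would be unstable, so we glue the two points of $S$ to each other instead.

These families have two kinds of nodes. The attaching nodes are persistent and non-separating. There is also one node over each boundary divisor of $P$, cut out transversally.

In $F$, all nodes are non-separating. In $F_k$, a node of the rational curve separates exactly when neither $S$ nor $S'$ has points on both of its sides. This happens for just one boundary divisor,
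$$\Delta=\Delta_{S|S'}\cong\overline{\mathcal M}_{0,a+3}\times\overline{\mathcal M}_{0,b+3},$$
and the node there has type $k$. Its two tangent lines come from the two factors of $\Delta$. By (2), whenever this node has a type $\alpha\in A$, its contribution to (3) is $\pm[a,b]_\alpha$.

Suppose $\mathrm{irr}\in A$. Take $k=m+a+1$, which is allowed because $g\ge m+d+1$. Since $k\notin A$, the divisor $\Delta$ contributes to $\langle F\rangle$ but not to $\langle F_k\rangle$. Every other node is non-separating and has the same tangent line bundles in both families, those on the fixed curves being trivial. So (3) gives
$$\langle F\rangle-\langle F_k\rangle=\pm[a,b]_{\rm irr}.$$
Thus $\sigma(I_g)\supset\widetilde H_i(X_{\rm irr})$.

Now let $h\in A$ and $a<h$. The family $F_h$ is defined, and (3) gives
$$\langle F_h\rangle=\pm[a,b]_h+\big(\text{an element of }\widetilde H_i(X_{\rm irr})\big).$$
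The last term is absent if $\mathrm{irr}\notin A$, and lies in $\sigma(I_g)$ otherwise. Hence $[a,b]_h\in\sigma(I_g)$. ∎

## 5. Proof of Theorem A

Put $\gamma(i)=(m+2)\lfloor i/2\rfloor$. This function is nondecreasing and superadditive. For $i\ge2$ we have $\gamma(i)\ge m+1+\lfloor i/2\rfloor>m$.

We show by induction that
$$H_i(QX)\subset I_{\gamma(i)}\tag{4}$$
for all $i\ge2$ satisfying the second condition in (1).

Since $H_1(QX)=0$, statement (K) expresses the degree $i$ part of $\ker\sigma$ through classes of degrees between $2$ and $i-2$. To these we apply (4) and Lemma 1:

- If $y,y'$ have degrees $j,j'$ with $j+j'=i$, then $yy'\in I_{\gamma(j)+\gamma(j')}\subset I_{\gamma(i)}$.
- If $y$ has degree $j$ with $pj+r=i$, then $Q_ry\in I_{p\gamma(j)}\subset I_{\gamma(i)}$.

So in degree $i$ the subspace $I_{\gamma(i)}$ contains $\ker\sigma$. By Lemma 2, $\sigma$ maps it onto $\widetilde H_i(X)$. This proves (4).

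Finally, the first condition in (1) gives $g-\gamma(i)>m$. By Lemma 1(a), $I_{\gamma(i)}\subset I_{g,n}$. ∎

## 6. The exceptional case: proof of Theorem B

Let $\mathbb F=\mathbb F_2$, and let $w\in H^1(BN)$ be the class of the double cover $BT\to BN$. On any family of nodes, $w$ will also denote the class of the double cover formed by the two branches.

Since $N\to\mathbb Z/2$ splits, every power of $w$ is nonzero in $H^*(BN)$. The $\mathbb Z/2$-module $H_2(BT)$ is free. The Serre spectral sequence of $BN\to B(\mathbb Z/2)$ therefore shows:

**(L)** *For $1\le r\le3$, the cokernel of $H_r(BT)\to H_r(BN)$ is $\mathbb F_2$, detected by $w^r$.*

This locates the error in [EG]. Their Lemma 5.6 uses a relation $w^3=0$ to conclude that $c_1(V)$ is not a zero divisor. In fact $w^3$ spans $H^3(BN)$, and $V$ is trivial on the subgroup $\mathbb Z/2$, so $w\,c_1(V)=0$.

### Failure in degree $i_0$

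It suffices to treat $A=\{\mathrm{irr}\}$, since $QX\to QX_{\rm irr}$ has a section. We compute on $B=M_q$ with $q$ large. The universal curve $\pi:C\to B$ is a map of closed manifolds. The virtual bundle $\tau=TC-\pi^*TB$ is pulled back from its complex counterpart over the stack. Let $c_1,c_2$ be its Chern classes mod 2, which we identify as in [Mu, §5].

The derivative of the projection is onto except along the locus $K\subset C$ of all nodes. There the projection has the local form $(x,y,u)\mapsto(xy,u)$, so its derivative drops rank transversally. For such a map of complex bundles $E\to E'$ with $\operatorname{rk}E=\operatorname{rk}E'+1$, the Thom–Porteous formula [Po] says that the degeneracy locus is dual to $c_2(E-E')$. Thus $c_2$ is Poincaré dual to $K$.

Along $K$, the derivative has kernel $L_1\oplus L_2$ and cokernel $L_1\otimes L_2$. The determinant of the kernel is the cokernel twisted by the sign of the exchange of branches. Hence $c_1|_K=w^2$.

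The relative Wu formula [AH] states that $\mathrm{Sq}(\pi_!x)=\pi_!\big(\mathrm{Sq}(x)\,W(-\tau)\big)$, where $W$ is the total Stiefel–Whitney class. Here
$$W(-\tau)=1+c_1+(c_1^2+c_2)+\cdots,\qquad \mathrm{Sq}(c_1)=c_1+c_1^2.$$
Since $\pi_!c_1$ has degree zero,
$$0=\mathrm{Sq}^4\pi_!c_1=\pi_!\big(c_1(c_1^2+c_2)+c_1^3\big)=\pi_!(c_1c_2)=(\pi|_K)_!(w^2).\tag{5}$$

Suppose $n>0$ or $g$ is odd. The two sides of a separating node are then distinguished by their marked points or their genera, so $w$ vanishes on the separating components of $K$. Equation (5) becomes $\xi_{{\rm irr}\,!}(w^2)=0$. Thus $\Phi^*$ kills $\sigma^*(w^2)\in H^4(QX)$, which is nonzero because $\sigma$ is onto. So $\Phi$ is not surjective on $H_4$.

Suppose $n=0$ and $g$ is even. Now (5) says $\xi_{{\rm irr}\,!}(w^2)=j_!(w^2)$, where $j:K'\to B$ is the space of nodes with both sides of genus $g/2$. Put $\delta=\xi_{{\rm irr}\,!}(1)$. By transversality, $j^*\delta$ is pushed forward from the space of points of $K'$ together with a non-separating node. That node singles out one side, so $w$ vanishes on this space. Hence $w\,j^*\delta=0$, and
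$$\delta\cdot\xi_{{\rm irr}\,!}(w^2)=j_!(w^2j^*\delta)=0.$$
So $\Phi^*$ kills $uv$, where $u=\sigma^*(1)\in H^2(QX)$ and $v=\sigma^*(w^2)\in H^4(QX)$. These two classes are nonzero, and they are primitive because $\sigma$ kills products. The reduced coproduct of $uv$ is therefore $u\otimes v+v\otimes u\ne0$. So $uv\neq0$, and $\Phi$ is not surjective on $H_6$.

### Surjectivity below degree $i_0$

The proof of Theorem A used the restriction on the characteristic only to show that the classes $[a,b]_{\rm irr}$ span $H_{i-2}(BN)$. They still span it for $i=2$. By (L), one class is missing for each of $i=3,4,5$.

**Degree 3.** Consider the cubics $y^2=x^3+ax+b$ over the unit sphere $S^3\subset\mathbb C^2$. The sphere meets the discriminant transversally in the circle $(a,b)=(-3t^2,2t^3)$, with $|t|$ constant. There the cubic is $y^2=(x-t)^2(x+2t)$. Its branches have slopes $\pm\sqrt{3t}$, and they are exchanged when $t$ goes once around the circle.

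Attach a fixed smooth two-pointed curve of genus $g-1$ at the point at infinity. By (3), the resulting family in $\overline{\mathcal M}_{g,1}$ realizes the generator of $\widetilde H_3(X)=H_1(BN)$. So Lemma 2, (4) and the conclusion of Theorem A hold for $i\le3$.

**Degrees 4 and 5, for $n=0$ and $g=2k$.** Condition (1) gives $k\ge m+2$. Since (4) holds through degree 3, §5 shows that $I_{g,0}\supset I_{\gamma(i)}$ contains $\ker\sigma$ in degree $i$. The families of §4 still give $[a,b]_{\rm irr}$, and give $[a,b]_h$ modulo $\widetilde H_i(X_{\rm irr})$. By (L), it remains to find a transverse family over an $i$-manifold $P$, with only non-separating $A$-nodes, such that $\int_{Z_P}w^{i-2}=1$.

Fix a hyperelliptic curve $D$ of genus $k$, and let
$$R=\{(L,E)\in\operatorname{Pic}^1D\times\operatorname{Sym}^2D: L^2\cong\mathcal O(E)\}.$$
This is an unramified cover of $\operatorname{Sym}^2D$. It is connected because $\pi_1\operatorname{Sym}^2D\to\pi_1\operatorname{Pic}^2D$ is onto.

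Fix a Poincaré bundle on $\operatorname{Pic}^1D\times D$. The pairs $(L,s)$ with $0\ne s\in H^0(L^2)$ then form a $\mathbb C^*$-bundle $Y\to R$. Over $Y$, the double covers $z^2=s$ of $D$ are stable curves of genus $g$, with the involution $z\mapsto-z$. A node occurs exactly when $s$ has a double zero $x$. The involution exchanges its branches, and the node separates exactly when $L\cong\mathcal O(x)$.

Each square root $L$ of the hyperelliptic line bundle gives a sphere $\mathbb P(H^0(L^2))\subset R$, over which $Y$ is the tautological $\mathbb C^*$-bundle. This sphere meets the nodal locus transversally in $2k+2$ points, one for each Weierstrass point. Choose one square root of the form $\mathcal O(x)$ and one not of this form, which is possible since $2^{2k}>2k+2$.

Form the connected sum of the first sphere and the orientation reverse of the second, along a path avoiding the nodal locus. The Euler number of $Y$ on this sphere is zero, so the sphere lifts to $Y$. We obtain a family with involution over $S^2$. It has $4k+3$ non-separating nodes and one separating node, of type $k\notin A$.

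Twisting by the involution gives a transverse family over $P=S^2\times\mathbb{RP}^{i-2}$. Here $Z_P$ consists of $4k+3$ copies of $\mathbb{RP}^{i-2}$, with $w\ne0$ on each. Thus $\int_{Z_P}w^{i-2}=1$. ∎
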